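\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\pl}{\underline{p}}
\newcommand{\ph}{\hat{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{\textbf{Tatonnement in Ongoing Markets with\\ Arbitrary Preferences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cheung, Cole and Rastogi showed that tatonnement converges in ongoing Fisher markets with complementary goods if the elasticities are suitably bounded. Their buyers spend money at a steady rate. We show that no condition on preferences is needed if the buyers, like the sellers, act asynchronously.

Suppose that each buyer visits the market at Poisson times and shops with the income accumulated since her last visit. Then the multiplicative price update, run independently by sellers with finite warehouses, brings the market near equilibrium in polynomial time and keeps it there for all but a small fraction of the time. This holds
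\begin{itemize}
\item for any number of buyers, even one, and
\item for arbitrary preferences, which may be nonconvex, nonsmooth, or defined over baskets of indivisible goods.
\end{itemize}
In a large market the time bound is logarithmic in the number of goods and the price range, and for a small enough step size the prices eventually stay near equilibrium at all times. Among nonincreasing budget densities, this last conclusion holds for all preferences exactly when the density is strictly decreasing on its support.

The analysis combines a quantitative strengthening of Hildenbrand's law of demand with a potential function that separates a buyer's cash from the prices she has helped to set.
\end{abstract}

\section{Introduction}

Cole and Fleischer~\cite{CF08} introduced the Ongoing Market to explain how simple, local price changes could keep a market close to equilibrium. In their model trade takes place every day at whatever prices are posted, and warehouses absorb the imbalance. They proved convergence for substitutes. Cheung, Cole and Rastogi~\cite{CCR12} admitted complements, as long as a good's own price affects its demand more than all the other prices together. Later work covered broad classes of homothetic utilities~\cite{CCD13,ARY14,CC18,GZG23}.

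Each of these results restricts what the buyers may want, and there is good reason to expect this. Tatonnement can cycle~\cite{Scarf60}. No price adjustment mechanism is fast in all markets~\cite{PY10}. Approximate Fisher equilibria are PPAD-hard to find even for capped linear utilities~\cite{CT09,VY11,DFHM26}. Still, a restriction on preferences is an uneasy explanation for the stability of markets, since nobody chooses the buyers' preferences.

We look instead at the buyers' timing. The sellers in~\cite{CF08,CCR12} act at irregular times, but each buyer spends a perfectly even stream of money. We let the buyers come at random times too. This one change removes the need for any restriction on their preferences.

\subsection{The Market Problem}

{\bf Sellers.}
There are $n$ goods. The seller of good $G_j$ receives $w_j>0$ units per day, at a constant rate. Its warehouse has capacity $\chi_j=rw_j$ and holds a stock $v_j$, which initially lies anywhere in $[0,\chi_j]$. A negative stock stands for back orders; we will show that these are rare or absent. Supply that does not fit is sold for scrap at a \emph{reserve price} $\pl_j>0$, and the posted price $p_j$ is never below $\pl_j$.

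\smallskip\noindent{\bf Buyers.}
Buyer $B_\ell$ has income $b_\ell>0$ per day, and $M=\sum_\ell b_\ell$. She has a closed set $C_\ell\subseteq\mathbb{R}^n_{\ge0}$ of possible baskets, containing $0$, and an upper semicontinuous utility function $u_\ell$ on $C_\ell$. Nothing else is assumed. A \emph{choice} at prices $p$ and budget $a$ is a cheapest basket among the best baskets costing at most $a$. Remaining ties may be broken in any (measurable) way.

We assume $\pl\cdot w\le M$, and we set
\[
f=M\big/\min_j \pl_jw_j\ \ge\ n .
\]
Thus $f$ measures the range over which prices can move. The reserve prices can be made as small as we wish by increasing $f$.

\smallskip\noindent{\bf The Finite Market.}
Each buyer has an independent Poisson clock of rate $\nu_\ell$. We choose the length of a day so that every $\nu_\ell\ge1$. Her wallet is empty at time $0$ and fills at rate $b_\ell$. When her clock rings she buys a choice at the posted prices, with the wallet as her budget, and the wallet is reset to zero.

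In the long run, her visits with budget in $[a,a+da]$ occur $\rho_\ell(a)\,da$ times a day, where
\begin{equation}\label{eq:exp}
\rho_\ell(a)=\frac{\nu_\ell}{\mu_\ell}\,e^{-a/\mu_\ell},\qquad \mu_\ell=b_\ell/\nu_\ell .
\end{equation}

\smallskip\noindent{\bf The Large Market.}
Here $B_\ell$ stands for a continuum of buyers with the same preferences, whose visits with budget in $[a,a+da]$ form a steady flow of rate $\rho_\ell(a)\,da$. Poisson buyers give the density~\eqref{eq:exp}. More generally, we allow any nonincreasing $\rho_\ell$ with $\int a\rho_\ell(a)\,da=b_\ell$.

\smallskip\noindent{\bf Notation.}
For a quantity $g$ attached to each visit, $\tot{g}=\sum_\ell\int_0^\infty \E[g(\ell,a)]\,\rho_\ell(a)\,da$ is its expected daily total. For example, $\tot{a}=M$.

\smallskip\noindent{\bf Equilibrium.}
An \emph{equilibrium} consists of prices $p^*\ge\pl$ and an allocation $x^*$ that gives almost every visit $(\ell,a)$ a lottery over its choices at $(p^*,a)$, such that $X^*=\tot{x^*}$ satisfies
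\[
X^*\le w,\qquad (p^*-\pl)\cdot(w-X^*)=0 .
\]
In words, long-run sales at the prices $p^*$ equal the supply, except that a good at its reserve price may be left over. An equilibrium always exists (Appendix~\ref{app:exist}).

\subsection{Our Contribution}

We show that tatonnement stabilizes every market of this kind. The step size, warehouse size and time we need do not depend on the preferences or on the number of buyers. In a finite market they are polynomial in $f$ and in the inverse of the accuracy. In a large market the dependence on $f$ is only logarithmic, and the guarantee persists when incomes drift.

The reason is that a Poisson buyer is more likely to arrive with a little money than with a lot. Hildenbrand~\cite{Hil83} discovered that a decreasing density of incomes \emph{across a population} makes aggregate demand obey the law of demand, $(p-p')\cdot(X(p)-X(p'))\le0$. Our buyers produce such a density \emph{over time}.

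Two obstacles stand between this observation and convergence. First, the law of demand is not enough: we give markets that obey it and in which prices cycle forever. We need an inequality whose slack measures the distance from equilibrium, without relying on any substitution between goods. Second, in a finite market the budgets present at a given moment have no useful shape, and they are correlated with the prices. We deal with this by conditioning on the recent past.

Our results have limits. For buyers who are not homothetic, the equilibrium with Poisson budgets differs from the one with steady spending. The model does not let buyers save: a visit may use the whole wallet, and any change is lost. The time bounds are polynomial in the inverse accuracy, whereas those of~\cite{CCR12} are logarithmic. Finally, we keep the stocks bounded but do not return them to a prescribed level.

\subsection{Roadmap}

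Section~\ref{sec:prelim} gives the price update rule and our measure of distance from equilibrium. Section~\ref{sec:results} states the results and compares them with earlier work. Section~\ref{sec:analysis} proves convergence, and Section~\ref{sec:flat} constructs the cycling markets.

\section{Preliminaries}\label{sec:prelim}

Let $\lambda>0$ be the step size. The \emph{nominal price} of $G_j$ is
\begin{equation}\label{eq:rule}
\ph_j(t)=\pl_j\exp\left(\lambda\,\frac{\chi_j-v_j(t)}{w_j}\right).
\end{equation}
At time $0$ and at each later update, the seller posts $p_j\leftarrow\ph_j$. Suppose that the previous update was at time $\tau_j$, that sales have since averaged $\bar x_j$ per day, and that nothing has been scrapped. Then the update is
\[
p_j\leftarrow p_j\exp\left(\lambda\,\frac{\bar x_j-w_j}{w_j}\,(t-\tau_j)\right).
\]
This is the exponential rule mentioned in~\cite{CCR12}, without the cap on excess demand or the target stock term.

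Each seller updates at least once a day. In a large market it also updates whenever its sales since the last update reach $w_j$, as in~\cite{CFR10}. Otherwise the update times are arbitrary; they may depend on the past, and updating may be continuous. Consequently,
\begin{equation}\label{eq:stale}
p\le e^{\lambda}\ph\ \text{ in both models},\qquad p\ge e^{-\lambda}\ph\ \text{ in a large market}.
\end{equation}

Next, fix a buyer and drop the index $\ell$. For positive prices, let $U(p,a)$ be the best utility she can afford with budget $a$, and let $e(p,U)$ be the least cost of a basket with utility at least $U$. Both are attained, the latter whenever the level $U$ is feasible. Define
\[
c(p',p,a)=e\big(p',U(p,a)\big),
\]
the cost at prices $p'$ of doing as well as budget $a$ does at prices $p$. A choice at $(p,a)$ costs $c(p,p,a)\le a$. For all $a'\ge 0$,
\begin{equation}\label{eq:galois}
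a'<c(p',p,a)\iff U(p',a')<U(p,a).
\end{equation}

Demand can jump when prices change slightly, so the excess demand at an instant is not a useful measure of progress. Instead we ask how much money separates the equilibrium allocation from what the buyers would choose at the posted prices. Fix any equilibrium $(p^*,x^*)$.

\begin{definition}\label{def:mis}
Let $p\ge\pl$. For a visit with budget $a$ and equilibrium basket $x^*$, let
\begin{align*}
\mathrm{waste}&=p\cdot x^*-e(p,u(x^*)),\\
\mathrm{over}&=\big(e(p,u(x^*))-a\big)^+,\\
\mathrm{under}&=\big(a-\inf\{p\cdot y: u(y)>u(x^*)\}\big)^+ ,
\end{align*}
and let $\mathrm{err}$ be their sum. The \emph{misspending} at $p$ is
\[
\Delta(p)=(p-\pl)\cdot(w-X^*)+\tot{\mathrm{err}} .
\]
\end{definition}

The three errors record that $x^*$ is not the cheapest basket of its quality, that this quality is unaffordable, and that a better one is affordable. Note that $\mathrm{under}=\int_0^a\one[U(p,a')>u(x^*)]\,da'$.

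\begin{lemma}\label{lem:basic}
Let $p,p'\ge\pl$.
\begin{enumerate}
\item[(a)] $\Delta(p)=0$ if and only if $(p,x^*)$ is an equilibrium.
\item[(b)] $p\cdot w-2M\le\Delta(p)\le p\cdot w+M$. In particular $p^*\cdot w\le 2M$.
\item[(c)] If $e^{-\eta}p\le p'\le e^{\eta}p$ with $\eta\le1$, then $|\Delta(p)-\Delta(p')|=O(\eta)(M+p\cdot w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A choice has $\mathrm{err}=0$. Conversely, if $\mathrm{err}=0$ and the monotone function $U(p,\cdot)$ is continuous at $a$, then $x^*$ is a choice at $(p,a)$.

(b) Use $p\cdot x^*-a\le\mathrm{err}\le p\cdot x^*+a$, together with $X^*\le w$ and $\pl\cdot w\le M$.

(c) Every cost in Definition~\ref{def:mis} changes by a factor in $[e^{-\eta},e^\eta]$. So $\mathrm{err}$ changes by $O(\eta)(p\cdot x^*+a)$, and the first term of $\Delta$ changes by $O(\eta)\,p\cdot w$.
\end{proof}

Here and below, the constants in $O(\cdot)$ are absolute. The last definition measures how quickly the densities fall.

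\begin{definition}
For $0<\theta\le\frac12$ and $\rho_\ell(a)>0$, let
\[
h_\theta(\ell,a)=\sup\{h\ge0:\rho_\ell(a+h)>(1-\theta)\rho_\ell(a)\},
\]
and let $\omega(\theta)=\tot{h_\theta}/M$.
\end{definition}

For Poisson buyers, $h_\theta=\mu_\ell\ln\frac1{1-\theta}$ and $\tot{\mu_\ell}=M$, so $\omega(\theta)\le2\theta$. More generally, call $\rho_\ell$ \emph{strictly decreasing} if it is so on the set where it is positive. If all the densities are strictly decreasing, then $\omega(\theta)\to0$ as $\theta\to0$. Indeed, $h_\theta\to0$ pointwise, and $\rho_\ell(a)h_\theta\le2\int_a^\infty\rho_\ell$, a function of $a$ whose integral is $2b_\ell$.

\section{Our Results}\label{sec:results}

Let $0<\eta\le\eta_0$, where $\eta_0$ is a small absolute constant, and let $L=4\ln(2/\eta)$. All the convergence results assume
\begin{equation}\label{eq:cond}
r\ge\frac1\lambda\ln\frac{4f}{\eta},\qquad
\lambda\le\begin{cases}\eta/\big(f(2L+1)\big)&\text{in a finite market,}\\ \eta&\text{in a large market.}\end{cases}
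\end{equation}

\subsection{Finite Markets}

\begin{theorem}\label{th:finite}
In every finite market, for all $t_0\ge r$ and $T\ge r/\eta$,
\[
\frac1T\int_{t_0}^{t_0+T}\E\,\Delta(p(t))\,dt=O(\sqrt\eta)\,M .
\]
At each time $t\ge r$, the probability that any seller has a back order is at most $\eta$.
\end{theorem}

To obtain average misspending $\ep M$, take $\eta=\Theta(\ep^2)$ and equality in~\eqref{eq:cond}. The bound then holds over every period of $O(f\ep^{-4}\log^2(f/\ep))$ days after an initial period that is no longer than this.

\subsection{Large Markets}

\begin{theorem}\label{th:large}
In every large market, for all $t_0\ge r$, $T\ge r/\eta$ and $0<\theta\le\frac12$,
\[
\frac1T\int_{t_0}^{t_0+T}\Delta(p(t))\,dt\le\big(2\omega(\theta)+O(\eta/\theta)\big)M .
\]
For Poisson buyers this is $O(\sqrt\eta)M$. No seller ever has a back order.
\end{theorem}

Thus $O(\ep^{-4}\log(f/\ep))$ days suffice for Poisson buyers. The bound is robust, in the following sense.

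\begin{theorem}\label{th:drift}
Consider a large market of Poisson buyers. Let the incomes $b_\ell(t)$ vary with time, with total $M$ and mean budgets $\mu_\ell(t)=b_\ell(t)/\nu_\ell$. In addition, allow arbitrary further purchases at a spending rate of at most $\eta M$ per day. Then Theorem~\ref{th:large} holds on every period $[t_0,t_0+T]$ during which each $b_\ell(t)$ stays within a factor $e^{\pm\eta}$ of $b_\ell(t_0)$. Here $\Delta$ refers to an equilibrium for the incomes $b_\ell(t_0)$.
\end{theorem}

\noindent{\bf Comment.}
The incomes may respond to past prices. So Theorem~\ref{th:drift} covers an exchange economy in which incomes are adjusted slowly toward the value of the traders' endowments. The incomes need not converge, but most of the time the prices are near equilibrium for the current incomes.

\subsection{Convergence of the Prices}

The preceding results concern most times. The next concerns all sufficiently late times, and it bounds the prices themselves. Say that $p$ is \emph{$\ep$-close} if there is an equilibrium price vector $p'$ with $e^{-\ep}p'\le p\le e^{\ep}p'$.

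\begin{theorem}\label{th:always}
Fix a market with strictly decreasing densities, and let $0<\ep\le1$. There are $\eta_1>0$ and $T_1$ such that the following hold whenever $\eta\le\eta_1$ and $t\ge r+T_1/\lambda$.
\begin{enumerate}
\item[(a)] In a large market, $p(t)$ is $\ep$-close.
\item[(b)] In a finite market whose equilibrium prices are unique, $p(t)$ is $\ep$-close with probability at least $1-\ep$.
\end{enumerate}
Suppose further that the buyers are Poisson, and that for each good some buyer with income at least $M/f$ wants only that good, in any amount. Then the equilibrium prices are unique, and $1/\eta_1$ and $T_1$ are polynomial in $f/\ep$.
\end{theorem}

Strictness cannot be dropped.

\begin{theorem}\label{th:flat}
Let $\rho$ be a nonincreasing budget density that is not strictly decreasing. There is a large market with three goods and three buyer types, each with density $\rho$, and an $\ep>0$, with the following property. For every $\lambda$ and $r$ satisfying~\eqref{eq:cond}, there are initial stocks from which continuously updated prices are periodic and never $\ep$-close.
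\end{theorem}

\subsubsection{Example Scenarios}

\emph{Homothetic buyers.} Their mean demand depends only on their income, so steady spending and Poisson spending agree. For them, Theorems~\ref{th:large} and~\ref{th:always}(a) apply with the steady spending of~\cite{CCR12}. This includes nested CES utilities of any depth with any exponents, and linear and Leontief utilities.

\smallskip\noindent\emph{Piecewise-linear utilities and indivisible goods.} The theorems apply to all piecewise-linear concave utilities, for which the problem with fixed budgets is PPAD-hard. They also apply when each $C_\ell$ is a finite list of baskets, ranked in any order.

\smallskip\noindent\emph{Strong complements.} Take three goods and three buyers, indexed modulo $3$. Buyer $k$ buys up to one unit of $G_k$, then up to one unit of $G_{k+1}$, and then $G_{k+2}$. Let all incomes and supplies be $5/4$. With steady spending, demand near the equilibrium $p=(1,1,1)$ is $X_j=1+(\frac54-p_{j-1})/p_j$. Its Jacobian has a pair of eigenvalues with real part $+\frac14$, so tatonnement spirals away from this equilibrium. If the same buyers shop at Poisson times, Theorem~\ref{th:finite} applies.

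\subsection{Comparison to Prior Work}

The central economic idea is due to Hildenbrand~\cite{Hil83}. He considered a continuum of consumers with a demand function obeying the weak axiom and a decreasing income density, and he proved the law of demand. Assuming also that different prices give different expansion paths, he obtained uniqueness and global stability. Marhuenda~\cite{Mar95} and Quah~\cite{Quah97} treat other distributions under further assumptions. Lemma~\ref{lem:law} recasts Hildenbrand's theorem by the area argument used for Young's inequality. In this form it allows ties and indivisible goods, and it has an explicit remainder. Lemma~\ref{lem:key} turns that remainder into a bound on misspending, even when the expansion paths coincide. These lemmas, the time bounds, and the treatment of finitely many buyers are what we add.

The ongoing model, the notion of misspending, and the use of a potential to account for asynchronous updates come from~\cite{CF08,CFR10,CCR12}; our definition of misspending is adapted to discontinuous demand. The potential itself is the relative entropy familiar from the mirror descent view of tatonnement~\cite{CCD13}. For CES utilities, the rates in~\cite{CCD13,CC18} are faster than ours. Tracking a changing equilibrium is studied in~\cite{CHN18}, and price updates with randomly arriving buyers in~\cite{JY22}, in both cases for restricted utilities. For finite lists of baskets, our equilibrium is the competitive equilibrium from random incomes of Nguyen, Teytelboym and Vardi~\cite{NTV25}, with reserve prices added.

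Two recent papers treat general economies by other means. Werning and Lorenzoni~\cite{WL26} study price setters with perfect foresight. Tourky and Yannelis~\cite{TY26} obtain convergence through a central procedure that repeatedly solves a fitted equilibrium problem. Our sellers look only at their own stocks, and our buyers are myopic.

\section{The Analysis}\label{sec:analysis}

We first prove a static inequality: at any prices, excess demand points toward equilibrium by an amount that controls the misspending. We then show that it drives a potential function down, despite stale prices and correlated budgets.

\subsection{A Quantitative Law of Demand}

For a nonincreasing density $\rho$, define
\[
\Gamma(a,c)=\int_0^c\big[\rho(a)-\rho(\max\{a,a'\})\big]\,da' .
\]
This vanishes for $c\le a$. The integrand is nonnegative, and it is at least $\theta\rho(a)$ once $a'>a+h_\theta$. Hence
\begin{equation}\label{eq:gamma}
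\Gamma(a,c)\ge\theta\rho(a)\big[(c-a)^+-h_\theta\big].
\end{equation}

\begin{lemma}\label{lem:law}
For any buyer, any nonincreasing $\rho$ with $\int a\rho(a)\,da<\infty$, and any positive prices $p,p'$,
\begin{multline*}
\int\rho(a)\big[c(p',p,a)+c(p,p',a)-c(p,p,a)-c(p',p',a)\big]\,da\\
\ge\int\big[\Gamma(a,c(p',p,a))+\Gamma(a,c(p,p',a))\big]\,da .
\end{multline*}
\end{lemma}

\begin{proof}
Let $K$ be the measure on pairs $(a,a')$ with density $\rho(\max\{a,a'\})$. It is symmetric and finite. Write $g=U(p,\cdot)$ and $g'=U(p',\cdot)$. By~\eqref{eq:galois},
\[
\int\big[\rho(a)c(p',p,a)-\Gamma(a,c(p',p,a))\big]\,da=K\{g'(a')<g(a)\}.
\]
Adding the same identity with $p$ and $p'$ exchanged gives $K\{g(a)\ne g'(a')\}$ on the right. Taking $p'=p$ instead, the term $\Gamma$ vanishes, and symmetry gives
\[
\int\rho(a)c(p,p,a)\,da=\tfrac12K\{g(a)\ne g(a')\}.
\]
The same holds for $p'$ and $g'$. Passing to complements, it remains to show that
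\[
K\{g(a)=g'(a')\}\le\tfrac12K\{g(a)=g(a')\}+\tfrac12K\{g'(a)=g'(a')\}.
\]
Now $\rho(\max\{a,a'\})=\int_0^\infty\one[\rho(a)>z]\,\one[\rho(a')>z]\,dz$, so $K$ is a mixture of Lebesgue measures on squares $I\times I$. For one such square, let $\alpha_U$ and $\alpha'_U$ be the lengths of the parts of $I$ on which $g$ and $g'$ equal $U$. Only countably many are nonzero. The inequality becomes $\sum_U\alpha_U\alpha'_U\le\frac12\sum_U\alpha_U^2+\frac12\sum_U(\alpha'_U)^2$, which is true.
\end{proof}

In the next lemma each visit may face slightly different prices, and these may depend on its budget. We may also ignore the purchases made with large budgets. Both freedoms are needed for finite markets.

\begin{lemma}\label{lem:key}
Let $q\ge\pl$, $0<\theta\le\frac12$ and $\zeta\ge0$. For each $\ell$ fix $a_\ell\in(0,\infty]$, and call a visit \emph{short} if $a<a_\ell$ and \emph{long} otherwise. Suppose that each short visit receives a random basket $y$ that is a choice at $(\tilde p,a)$, for some random $\tilde p$ with $e^{-\zeta}q\le\tilde p\le q$. Let $Y=\tot{y\one_{\rm short}}$. Then
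\[
(q-p^*)\cdot(Y-w)\le-\theta\Delta(q)+\big(2\theta\omega(\theta)+e^{2\zeta}-1\big)M+2\tot{a\one_{\rm long}} .
\]
\end{lemma}

\begin{proof}
Errors are measured at the prices $q$. As $(p^*-\pl)\cdot(w-X^*)=0$,
\begin{equation}\label{eq:split}
(q-p^*)\cdot(w-Y)=(q-\pl)\cdot(w-X^*)+\tot{(q-p^*)\cdot(x^*-y\one_{\rm short})}.
\end{equation}
The first term on the right is the first term of $\Delta(q)$, and it is nonnegative. A long visit contributes $(q-p^*)\cdot x^*\ge\mathrm{err}-2a\ge\theta\,\mathrm{err}-2a$ to the second.

For the short visits, replace each $\rho_\ell$ by $\rho_\ell\one[a<a_\ell]$, and write $\tot{\cdot}_s$ for the resulting totals. These densities are still nonincreasing. For short $a$ the replacement only increases $\Gamma$, so~\eqref{eq:gamma} holds with the original $h_\theta$.

\smallskip\noindent\textbf{Step 1: The costs of the baskets.}
Since $x^*$ is a choice at $(p^*,a)$,
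\[
(q-p^*)\cdot x^*=\mathrm{waste}+c(q,p^*,a)-c(p^*,p^*,a).
\]
Also $U(q,a)\le u(y)\le U(q,e^\zeta a)$. The first inequality gives $p^*\cdot y\ge c(p^*,q,a)$. The second gives
\[
q\cdot y\le e^\zeta\,\tilde p\cdot y=e^\zeta e(\tilde p,u(y))\le e^\zeta c(q,q,e^\zeta a).
\]
We integrate, rescale $a$, and use $c(q,q,a)\le a$ and $\rho_\ell(e^{-\zeta}a)\ge\rho_\ell(a)$:
\[
\tot{q\cdot y}_s\le\sum_\ell\int\rho_\ell(e^{-\zeta}a)\,c(q,q,a)\,da\le\tot{c(q,q,a)}_s+(e^{2\zeta}-1)M .
\]

\smallskip\noindent\textbf{Step 2: The law of demand.}
By Step 1, Lemma~\ref{lem:law} and~\eqref{eq:gamma}, the short visits contribute to~\eqref{eq:split} at least
\[
\tot{\mathrm{waste}}_s+\theta\tot{(c(q,p^*,a)-a)^+}_s+\theta\tot{(c(p^*,q,a)-a)^+}_s-\big(2\theta\omega(\theta)+e^{2\zeta}-1\big)M .
\]
The second total is $\tot{\mathrm{over}}_s$. The third is at least $\tot{\mathrm{under}}_s$, since for each buyer~\eqref{eq:galois} gives
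\begin{align*}
\int\rho(a)\,\mathrm{under}\;da&=\iint_{a'<a}\rho(a)\,\one[U(q,a')>U(p^*,a)]\,da'\,da\\
&=\iint\rho(a)\,\one[a'<a<c(p^*,q,a')]\,da\,da'\\
&\le\int\rho(a')\,\big(c(p^*,q,a')-a'\big)^+\,da' .
\end{align*}
Adding the three contributions to~\eqref{eq:split} proves the lemma.
\end{proof}

\subsection{The Potential Function}

Define
\[
\phi=\sum_jw_j\Big[\ph_j-p_j^*-p_j^*\ln\frac{\ph_j}{p_j^*}\Big]\ge0,\qquad V=\ph\cdot w .
\]
Both are convex functions of the stocks, with
\[
\frac{\partial\phi}{\partial v_j}=-\lambda(\ph_j-p_j^*),\qquad\frac{\partial V}{\partial v_j}=-\lambda\ph_j .
\]
A good is scrapped only when $\ph_j=\pl_j\le p_j^*$. So scrapping never increases $\phi$, and it increases $V$ at a rate of at most $\lambda\,\pl\cdot w\le\lambda M$. Since $p_j^*/\pl_j\le2f$ and $p^*\cdot w\le2M$,
\begin{equation}\label{eq:phiV}
\phi\le V+2M\ln(2f).
\end{equation}

\begin{lemma}\label{lem:drift}
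In both models, $\E V(t)\le4M$ for all $t\ge r$. Let $0<\theta\le\frac12$, and let $\pi$ denote either $p(t)$ or $\ph(t)$. Then for almost all $t\ge r$,
\begin{equation}\label{eq:drift}
\frac{d}{dt}\E\phi\le\lambda\theta\big(\ep_0M-\E\Delta(\pi)\big),\qquad\text{where }\ \ep_0=2\omega(\theta)+O(\eta/\theta).
\end{equation}
\end{lemma}

In each model we will show that
\begin{equation}\label{eq:V}
\frac d{dt}\E V\le\lambda(3M-\E V)\quad\text{for almost all }t\ge0 .
\end{equation}
As $V(0)\le Me^{\lambda r}$, this gives the first claim of the lemma.

\begin{proof}[Proof for large markets]
Let $X$ be the current rate of sales. By~\eqref{eq:stale}, $\ph\cdot X\le e^\lambda M$, and so $\frac{dV}{dt}\le\lambda(e^\lambda M-V+M)$. This gives~\eqref{eq:V}.

Put $q=e^\eta p$. Both $p$ and $\ph$ lie between $e^{-2\eta}q$ and $q$. Therefore
\[
\frac1\lambda\frac{d\phi}{dt}\le(\ph-p^*)\cdot(X-w)\le(q-p^*)\cdot(X-w)+O(\eta)V .
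\]
Apply Lemma~\ref{lem:key} with $\zeta=2\eta$ and no long visits. Then replace $\Delta(q)$ by $\Delta(\pi)$ using Lemma~\ref{lem:basic}(c). As $V\le4M$, this gives~\eqref{eq:drift}.
\end{proof}

In a finite market the wallets and the prices are correlated, since a buyer's last purchase moved the prices. However, the prices are almost determined by the history up to $L$ days earlier, while the wallets are almost independent of that history.

\begin{proof}[Proof for finite markets]
Fix $t$. Let $A_\ell$ be the time since $B_\ell$'s last visit, or since time $0$ if there was none. Let $y_\ell$ be the basket she would buy if her clock rang at $t$. Put
\[
I=\sum_\ell\nu_\ell y_\ell,\qquad S=\sum_\ell\nu_\ell b_\ell A_\ell\ \ge\ p\cdot I .
\]
Each $\nu_\ell A_\ell$ is stochastically at most an exponential variable with mean $1$. So $\E S\le M$ and $\|S\|_2\le\sqrt2M$.

\smallskip\noindent\textbf{Step 1: Prices move slowly.}
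Let $ZM$ be the total money in the wallets at time $(t-L-1)^+$. Since every $\nu_\ell\ge1$, the variable $Z$ is a convex combination of variables that are stochastically at most exponential with mean $1$. By Jensen's inequality, $\E e^{Z/2}\le2$.

From that time through $t$, including a possible purchase at $t$, at most $(Z+L+1)M$ is spent. A day's supply of any good costs at least $M/f$. So $v_j$ varies by at most $f(Z+L+1)w_j$ over this interval. Every price posted during $[t-L,t]$ was the nominal price at some time in the interval. Hence all these posted and nominal prices of $G_j$ lie within a factor $e^\xi$ of one another, where
\[
\xi=\lambda f(Z+L+1)\le\eta(Z+1).
\]
The bound on $\E e^{Z/2}$ gives $\|e^\xi-1\|_2=O(\eta)$, and so $\E[(e^\xi-1)S]=O(\eta)M$.

\smallskip\noindent\textbf{Step 2: The expected rates of change.}
Let $\ph^+$ be the nominal prices just after a purchase of $y_\ell$. By convexity, the purchase raises $\phi$ by at most
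\[
\lambda(\ph^+-p^*)\cdot y_\ell\le\lambda(e^\xi p-p^*)\cdot y_\ell ,
\]
and it raises $V$ by at most $\lambda e^\xi p\cdot y_\ell$. Such purchases occur at rate $\nu_\ell$. All the quantities involved are bounded on bounded time intervals, as total spending up to time $t$ is at most $Mt$. Including the inflow of goods and using Step 1, we obtain
\[
\frac d{dt}\E V\le\lambda\big((1+O(\eta))M-\E V+M\big),
\]
which gives~\eqref{eq:V}. In the same way,
\begin{equation}\label{eq:R}
\frac1\lambda\frac d{dt}\E\phi\le\E R+O(\eta)M,\qquad R=(p-p^*)\cdot I-(\ph-p^*)\cdot w .
\end{equation}

From now on let $t\ge r$; by~\eqref{eq:cond}, $t>L+1$. Let $\mathcal F$ be the history up to time $t-L$, and let $\mathcal G$ be the event $Z\le L$. This event is determined by $\mathcal F$, and it fails with probability at most $2e^{-L/2}\le\eta^2$.

\smallskip\noindent\textbf{Step 3: When $\mathcal G$ fails.}
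By Lemma~\ref{lem:basic}(b) and~\eqref{eq:stale}, we always have $\theta\Delta(\pi)\le V+M$. So
\[
R\le S+2M-V\le S+3M-\theta\Delta(\pi).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
\E\big[(R+\theta\Delta(\pi))\one_{\mathcal G^c}\big]\le O(\eta)M .
\end{equation}

\smallskip\noindent\textbf{Step 4: When $\mathcal G$ holds.}
Now $\xi\le\lambda f(2L+1)\le\eta$. Put $q=e^\eta p(t-L)$, which is determined by $\mathcal F$. Both $p(t)$ and $\ph(t)$ lie between $e^{-2\eta}q$ and $q$. Let $I_s$ be the part of $I$ coming from buyers with $A_\ell<L$, and let $S_l$ be the part of $S$ coming from the others. Then
\[
R\le(q-p^*)\cdot(I_s-w)+S_l+O(\eta)V .
\]

The clocks after time $t-L$ are independent of $\mathcal F$. So, given $\mathcal F$, the wallet $b_\ell A_\ell$ has density exactly $\rho_\ell/\nu_\ell$ on $[0,b_\ell L)$. Therefore $\E[I_s\mid\mathcal F]$ is a vector $Y$ of the kind in Lemma~\ref{lem:key}, with $a_\ell=b_\ell L$ and $\zeta=2\eta$. The basket $y$ for budget $a$ has the conditional law of $y_\ell$ given $\mathcal F$ and $b_\ell A_\ell=a$. The long visits are negligible:
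\[
\E S_l\le\tot{a\one_{\rm long}}=\sum_\ell b_\ell(1+\nu_\ell L)e^{-\nu_\ell L}\le(1+L)e^{-L}M\le\eta M .
\]
Apply Lemma~\ref{lem:key}, and replace $\Delta(q)$ by $\Delta(\pi)$ using Lemma~\ref{lem:basic}(c). Since $\E V\le4M$, we get
\begin{equation}\label{eq:good}
\E\big[(R+\theta\Delta(\pi))\one_{\mathcal G}\big]\le\big(2\theta\omega(\theta)+O(\eta)\big)M .
\end{equation}
Together, \eqref{eq:R}, \eqref{eq:bad} and~\eqref{eq:good} give~\eqref{eq:drift}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of the misspending bounds in Theorems~\ref{th:finite} and~\ref{th:large}]
By~\eqref{eq:phiV} and Lemma~\ref{lem:drift}, $\E\phi(t_0)\le(4+2\ln2f)M$. Integrating~\eqref{eq:drift} with $\pi=p(t)$ gives
\[
\frac1T\int_{t_0}^{t_0+T}\E\Delta(p(t))\,dt\le\ep_0M+\frac{(4+2\ln2f)M}{\lambda\theta T}.
\]
As $\lambda T\ge\eta^{-1}\ln(4f/\eta)$, the last term is $O(\eta/\theta)M$. For Poisson buyers take $\theta=\sqrt\eta$.
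\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:drift}]
Inequality~\eqref{eq:V} needs only that the spending rate is at most $(1+\eta)M$, so $V\le4M$ from time $r$ on. Define $\phi$ and the densities using the incomes at $t_0$.

Let $s_\ell=b_\ell(t)/b_\ell(t_0)$. The budgets at time $t$ are those at time $t_0$ multiplied by $s_\ell$. A choice at $(p,s_\ell a)$ is a choice at $(p/s_\ell,a)$, and $p/s_\ell$ lies between $e^{-2\eta}q$ and $q=e^\eta p$. So Lemma~\ref{lem:key} applies as before. The extra purchases add at most $\lambda e^\lambda\eta M$ to $d\phi/dt$. Thus~\eqref{eq:drift} holds throughout the period, and we integrate it as above. Back orders are treated in Section~\ref{sec:warehouse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:always}]
Let $\mathcal P$ be the set of prices at which $\Delta=0$. By Lemma~\ref{lem:basic} it is compact, and $(p',x^*)$ is an equilibrium for each $p'\in\mathcal P$. Since $\Delta$ depends on the chosen equilibrium only through $x^*$, Lemma~\ref{lem:drift} holds with any $p'\in\mathcal P$ in place of $p^*$, and with the same $\Delta$. Call the corresponding potential $\phi_{p'}$, and put $\psi=\min_{p'\in\mathcal P}\phi_{p'}$. We regard these as functions of the nominal prices.

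Inequality~\eqref{eq:drift} holds for $\psi$ too. In case (b), $\psi=\phi$. In case (a), $\psi$ is Lipschitz in time. At almost every time its derivative is at most that of $\phi_{p'}$ for a minimizing $p'$, and our bound on the latter holds for all $p'$ at once.

Let $\delta=\ep^3/(60f)$. We claim that there is a $\sigma>0$ such that
\begin{equation}\label{eq:errbound}
\psi(p)\le\delta M+\Delta(p)/\sigma\qquad\text{for all }p\ge\pl .
\end{equation}
When $p\cdot w\ge4M$, Lemma~\ref{lem:basic}(b) gives $\Delta(p)\ge p\cdot w/2$, and~\eqref{eq:phiV} gives $\psi(p)\le(1+\ln2f)\,p\cdot w$. On the compact set where $p\cdot w\le4M$ and $\psi(p)\ge\delta M$, the continuous function $\Delta$ is positive. The claim follows.

Now use~\eqref{eq:drift} with $\pi=\ph(t)$, together with~\eqref{eq:errbound}:
\[
\E\psi(t)\le\Big(\delta+\frac{\ep_0}{\sigma}\Big)M+e^{-\lambda\theta\sigma(t-r)}(4+2\ln2f)M .
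\]
Since $\omega(\theta)\to0$, we can choose $\theta$, and then $\eta_1\le\ep/2$, so that $\ep_0\le\sigma\delta$. We then choose $T_1$ so that the last term is at most $\delta M$. This gives $\E\psi(t)\le\ep^3M/(20f)$.

Suppose that $\ph$ is not $\frac\ep2$-close. For each $p'\in\mathcal P$, some $z=\ln(\ph_j/p'_j)$ has $|z|>\ep/2$, and then $e^z-1-z\ge\ep^2/10$. As $p'_jw_j\ge M/f$, it follows that $\psi\ge\ep^2M/(10f)$. In a large market this is impossible, and~\eqref{eq:stale} proves (a). In a finite market it has probability at most $\ep/2$. Moreover $p$ is within a factor $e^{\pm\eta}$ of $\ph$ on the event $\mathcal G$, which fails with probability at most $\eta^2$. This proves (b).

Finally, suppose that each good has a buyer who wants only that good. Put $\beta_j=p_j/p^*_j$. A visit by the buyer for $G_j$ has $\mathrm{err}=a|\beta_j-1|$, so
\[
\Delta(p)\ge\frac Mf\sum_j|\beta_j-1| .
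\]
Any equilibrium $(p',x')$, with total demand $X'$, satisfies $(p'-p^*)\cdot(X'-w)\ge0$. Lemma~\ref{lem:key} with $q=p'$, $\zeta=0$ and no long visits then gives $\Delta(p')\le2\omega(\theta)M$ for every $\theta$. Hence $\Delta(p')=0$ and $p'=p^*$.

Also $\beta_j\ge1/(2f)$, so convexity of $-\ln$ gives $\beta_j-1-\ln\beta_j\le2\ln(2f)\,|\beta_j-1|$. Thus $\phi(p)\le4f\ln(2f)\,\Delta(p)$, and~\eqref{eq:errbound} holds with $1/\sigma=4f\ln(2f)$. As $\omega(\theta)\le2\theta$, we can take $\theta=\Theta(\sigma\delta)$ and $\eta_1=\theta^2$. All the parameters are then polynomial in $f/\ep$.
\end{proof}

\subsection{Bounds on the Warehouse Sizes}\label{sec:warehouse}

It remains to check the claims about back orders.

\paragraph{Large markets.}
Suppose that $v_j\le w_j$. By~\eqref{eq:rule}, \eqref{eq:stale} and~\eqref{eq:cond},
\[
p_jw_j\ge e^{-2\lambda}\,\pl_jw_j\,e^{\lambda r}\ge e^{-2\lambda}\,\frac{4M}\eta>(1+\eta)M .
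\]
All the money in the market cannot buy the inflow of $G_j$ at this price, so the stock rises. Hence $v_j$ never falls below $\min\{v_j(0),w_j\}$.

\paragraph{Finite markets.}
If some $v_j(t)<0$, then $V(t)>\pl_jw_je^{\lambda r}\ge4M/\eta$. For $t\ge r$ we have $\E V(t)\le4M$, so this has probability at most $\eta$.

\medskip
This completes the proofs of Theorems~\ref{th:finite}--\ref{th:always}.

\section{Budget Densities with a Flat Piece}\label{sec:flat}

The construction makes the prices follow the rock--paper--scissors cycle, much as in Scarf's example~\cite{Scarf60}.

\begin{proof}[Proof of Theorem~\ref{th:flat}]
The density equals a constant $\rho_0>0$ on some interval $[3\alpha,3\alpha+3s]$ with $\alpha,s>0$. Index the goods and the buyer types modulo $3$, and let $\mathbf{d}=(1,1,1)$.

The baskets of type $k$ form a path. It runs from $0$ to $\alpha\mathbf{d}$. It then takes three steps, adding $s$ units of $G_k$, of $G_{k+1}$ and of $G_{k+2}$ in turn. After that it continues forever in the direction $\mathbf{d}$. Utility is the distance traveled along the path. A visit therefore buys the unique point of the path whose cost equals its budget, and demand is continuous in the prices.

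Consider prices with $p_1+p_2+p_3=3$. The three steps together occupy the costs from $3\alpha$ to $3\alpha+3s$. So the demand arising from the first and last parts of the path is the same for all goods and does not depend on the prices.

Let $N=\int_{3\alpha}^\infty\rho$. A step in $G_j$ that starts at cost $3\alpha+\kappa$ generates demand $s\big[N-\rho_0(\kappa+sp_j/2)\big]$. Over the three types, $\kappa$ takes the values $0$, $sp_{j-1}$ and $s(p_{j-1}+p_{j+1})$. Summing, and using $p_1+p_2+p_3=3$, the total demand is
\[
X_j=\bar w+\frac{\rho_0s^2}{2}\,(p_{j+1}-p_{j-1}),
\]
where $\bar w>0$ is the demand for each good at $p=\mathbf{d}$. Let every supply be $\bar w$ and every reserve price be $1/10$; then $M=3\bar w$. With continuous updates,
\[
\frac{dp_j}{dt}=\frac{\lambda\rho_0s^2}{2\bar w}\;p_j\,(p_{j+1}-p_{j-1}).
\]
This flow conserves both $p_1+p_2+p_3$ and $p_1p_2p_3$. Its only rest point near $\mathbf{d}$ in the plane $p_1+p_2+p_3=3$ is $\mathbf{d}$ itself, so the nearby orbits in this plane are closed curves, which do not depend on $\lambda$.

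Fix one such orbit on which all prices lie in $[\frac12,2]$. By~\eqref{eq:cond}, the corresponding stocks lie strictly between $0$ and the capacity. On the orbit $X\ne w$ and all prices exceed their reserves, so it contains no equilibrium. The orbit is compact and the set of equilibrium prices is closed. Hence, for some $\ep>0$, no point of the orbit is $\ep$-close.
\end{proof}

\noindent{\bf Comment.}
This market satisfies Hildenbrand's law of demand. On the orbit the law holds with equality, which is why the remainder in Lemma~\ref{lem:law} is needed.

\appendix

\section{Existence of Equilibrium}\label{app:exist}

Let $\Pi=\prod_j[\pl_j,2M/w_j]$. For $p\in\Pi$, let $\mathcal X(p)$ be the set of totals $\tot{x}$, where $x$ gives almost every visit a lottery over its choices at $p$. The set of choices at $(p,a)$ is nonempty and compact, and its members satisfy $x_j\le a/\pl_j$. By the standard properties of integrals of correspondences~\cite{Aum65}, $\mathcal X(p)$ is nonempty, compact and convex. Its support function in a direction $z$ is $\tot{\max z\cdot x}$, the maximum being over the choices.

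We check that $\mathcal X$ has a closed graph. Fix a buyer and let $p_k\to p$. Exclude the countably many budgets $a$ that are discontinuities of $U(p,\cdot)$, or right endpoints of maximal nondegenerate intervals on which it is constant. Let $x_k$ be a choice at $(p_k,a)$, with $x_k\to x$. Then $p\cdot x\le a$. Also $u(x_k)=U(p_k,a)\to U(p,a)$, so $u(x)\ge U(p,a)$ by upper semicontinuity.

If $c(p,p,a)=a$, this shows that $x$ is a choice at $(p,a)$. Otherwise $U(p,\cdot)$ is constant on a neighborhood of $a$. Then $U(p_k,a)=U(p,a)$ for large $k$, and
\[
p_k\cdot x_k=e(p_k,U(p,a))\to c(p,p,a).
\]
Again $x$ is a choice. By Fatou's lemma, the support function of $\mathcal X(p)$ is upper semicontinuous in $p$, so the graph is closed.

Now apply Kakutani's theorem, on $\Pi\times\prod_j[0,M/\pl_j]$, to
\[
(p,X)\ \mapsto\ \Big(\arg\max_{p'\in\Pi}\,p'\cdot(X-w)\Big)\times\mathcal X(p).
\]
At a fixed point, $X_j>w_j$ would force $p_j=2M/w_j$ and hence $X_j\le w_j/2$, which is impossible. If $X_j<w_j$, then $p_j=\pl_j$. So the fixed point yields an equilibrium.

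\end{document}
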